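\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{Assumption}
\newtheorem{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}_l}
\newcommand{\W}{\mathfrak{W}_l}
\newcommand{\Wo}{\overset{\circ}{\mathfrak{W}}_l}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Ll}{\vec{L}_l}
\newcommand{\V}{\vec{V}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Gr}{\mathsf{G}}

\begin{document}

\title{On the g-Modes and p-Modes of Spherically Symmetric Gaseous Stars: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operator which governs the linear adiabatic oscillations of a fixed degree $l\geq 1$ of a self-gravitating gaseous star with a physical vacuum boundary. T. Makino proved that it has positive eigenvalues tending to $0$, the g-modes. He assumed stable stratification throughout the star, convergent expansions of the equilibrium at the center and the surface, and a small effect of the perturbed gravitational potential. We give a short proof which requires only that the square of the Brunt-V\"{a}is\"{a}l\"{a} frequency be positive at one point. It rests on two pointwise estimates and one explicit family of trial functions. The argument also gives the p-modes and the completeness of the eigenfunctions, for every adiabatic exponent between $1$ and $2$.

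\medskip
Key Words and Phrases. Euler-Poisson equations. Non-radial oscillation. Gravity mode. Physical vacuum. Completeness of eigenfunctions.

2020 Mathematics Subject Classification Numbers. 35P05, 35Q31, 35Q85, 47A10.
\end{abstract}

\section{Introduction}

The density $\rho$, velocity $\boldsymbol{v}$, specific entropy $S$ and gravitational potential $\Phi$ of a gaseous star in adiabatic motion obey the Euler-Poisson equations
\begin{subequations}\label{EP}
\begin{align}
&\partial_t\rho+\mathrm{div}(\rho\boldsymbol{v})=0,\\
&\rho(\partial_t+\boldsymbol{v}\cdot\nabla)\boldsymbol{v}+\nabla P+\rho\nabla\Phi=0,\\
&\rho(\partial_t+\boldsymbol{v}\cdot\nabla)S=0,\\
&\Phi(t,\boldsymbol{x})=-\Gr\int\frac{\rho(t,\boldsymbol{y})}{|\boldsymbol{x}-\boldsymbol{y}|}\,d\boldsymbol{y},
\end{align}
\end{subequations}
where $\boldsymbol{x}\in\mathbb{R}^3$ and $\Gr>0$. As in \cite{Makino}, the gas is ideal:

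\begin{Assumption}
The pressure is $P=\rho^{\gamma}\exp(S/\mathsf{C}_V)$, with constants $\mathsf{C}_V>0$ and $1<\gamma<2$.
\end{Assumption}

From now on $\rho,S,P,\Phi$ are the functions of $r=|\boldsymbol{x}|$ which describe a fixed static solution of radius $R$, admissible in the sense of Section 2. A prime means $d/dr$.

\begin{Definition}
The gravity, the Schwarzschild discriminant and the square of the Brunt-V\"{a}is\"{a}l\"{a} frequency are
\begin{equation}\label{gAN}
g=\Phi'=-\frac{P'}{\rho},\qquad
\A=\frac{\rho'}{\rho}-\frac{P'}{\gamma P}=-\frac{S'}{\gamma\mathsf{C}_V},\qquad
\N^2=-g\A .
\end{equation}
\end{Definition}

The function $\N^2$ may take either sign. Linearization of \eqref{EP} and separation of a spherical harmonic of degree $l\geq1$ lead to an equation
\[
\partial_t^2\V+\Ll\V=0
\]
for the radial and horizontal displacements $\V=(V^r,V^h)$. The integro-differential operator $\Ll$ is self-adjoint in a weighted $L^2$ space $\X$, and its energy space is denoted by $\W$. Since Cowling \cite{Cowling}, its eigenvalues have been sorted into g-modes, which tend to $0$, and p-modes, which tend to $+\infty$. The aim of this article is a short proof that both exist.

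The result to be simplified is due to Makino \cite{Makino}. His main theorem, \cite[Theorem 6]{Makino}, gives positive eigenvalues tending to $0$ under three hypotheses: $\inf\N^2/r^2>0$; convergent series expansions of the equilibrium at $r=0$ and $r=R$; and smallness conditions, called (B0), (B1), (B2), which control the perturbed potential. He verifies the last for certain equilibria and large $l$. The proof starts from the second order equation of Gough \cite{Gough}, freezes the eigenvalue in its coefficients, performs a Liouville transformation, estimates the nonlocal term, and solves a fixed point equation for each eigenvalue. A parallel argument gives the p-modes \cite[Theorem 8]{Makino}. By a separate study of a singular system of four differential equations, which re-examines the work of Eisenfeld \cite{Eisenfeld}, he shows for rational $1/(\gamma-1)$ that the nonzero spectrum in $\W$ is discrete and that the eigenfunctions are complete there \cite[Theorems 9--11]{Makino}. He leaves open the spectrum in $\X$ and the case in which $\N^2$ changes sign.

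Operator theoretic studies of the spectrum were made earlier by Beyer \cite{Beyer} and by Beyer and Schmidt \cite{BeyerS}. The essential spectrum of a matrix differential operator arising in Beyer's model was determined in \cite{ILLT}, \cite{IST} by means of Schur complements. Barotropic stars are treated by Jang and Makino \cite{JangM} and by Lin and Zeng \cite{LinZ}. Recently Lin, Wang and Zhu \cite{LinWZ} proved stability and instability theorems for non-isentropic stars according to the sign of $\N^2$. For the existence of the positive g-modes with self-gravitation and a vacuum boundary we know of no proof other than that of \cite{Makino}.

The plan is the following.

Sections 2 and 3 recall the operator and construct its self-adjoint realization. In Section 4 two applications of the Cauchy-Schwarz inequality show that the nonzero spectrum is discrete, so that the eigenfunctions are complete in both $\X$ and $\W$ (Theorem \ref{Th.D}). In Section 5 we write down displacements $\V_n$ for which $\Ll\V_n$ tends to $0$ while $(\Ll\V_n|\V_n)_{\X}$ has a positive limit. This gives \emph{g-modes for every $l\geq1$ and every admissible equilibrium for which $\N^2>0$ at some point} (Theorem \ref{Th.G}). No smallness is needed, because we choose the perturbed potential first and compute the displacement from it. The p-modes exist since $\Ll$ is unbounded (Theorem \ref{Th.P}). These theorems contain the quoted theorems of \cite{Makino}. From that paper we take only the definitions. The general tools we use are the spectral theorem and the representation theorems for closed forms.

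\begin{Notation}
The norm of $L^2(]0,R[,dr)$ is $\|\cdot\|$, and $C_0^{\infty}$ consists of the smooth scalar or $\mathbb{C}^2$-valued functions with compact support in $]0,R[$. The complex conjugate of $z$ is $z^*$. Positive constants depending only on the equilibrium and on $l$ are denoted by $C$, and $A\asymp B$ means $A/C\leq B\leq CA$.
\end{Notation}

\section{Equilibria and perturbations represented by spherical harmonics}

We work with the class of equilibria introduced in \cite{Makino}.

\begin{Definition}
A static spherically symmetric solution of \eqref{EP} is admissible if

1) $\{\rho>0\}$ is a ball $\{r<R\}$ with $0<R<\infty$;

2) $\rho^{\gamma-1},S,\Phi$ are smooth in this ball and of class $C^{3,\alpha}$ on its closure, for some $\alpha>0$;

3) $\rho'/r$ and $P'/r$ are negative on $]0,R[$ and have negative limits at $r=0$;

4) $(\rho^{\gamma-1})'(R-0)<0$.
\end{Definition}

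For such an equilibrium $\rho^{\gamma-1}/(R-r)$ extends to a positive continuous function on $[0,R]$, the functions $S,S''$ are bounded, and $S'(0)=0$. Hence, with $\nu=1/(\gamma-1)>1$, we have on $]0,R[$
\begin{equation}\label{weights}
\rho\asymp(R-r)^{\nu},\qquad P\asymp(R-r)^{\nu+1},\qquad |\A|\leq Cr,\qquad 0<g\leq C.
\end{equation}
In particular $\rho^2\leq CP$ and $P\leq C\rho$, and $\N^2$ is bounded. Integration of the powers of $R-r$ gives
\begin{equation}\label{int}
\int_r^R\frac{\rho^2}{P}\,ds\leq C\rho(r),\qquad
\int_0^r\frac{ds}{\rho}\leq C\frac{P(r)}{\rho(r)^2}.
\end{equation}

Fix an integer $l\geq1$. Let $Y_{lm}$ be a spherical harmonic of degree $l$ and $\nabla_s$ the gradient on the unit sphere. The displacement $V^r(r)Y_{lm}\boldsymbol{e}_r+V^h(r)\nabla_sY_{lm}$ perturbs $\rho,P,\Phi$ by $Y_{lm}$ times the functions
\begin{subequations}\label{pert}
\begin{align}
\delta\rho&=-\frac{1}{r^2}(r^2\rho V^r)'+\frac{l(l+1)}{r}\rho V^h,\label{drho}\\
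\delta P&=\gamma P\Big(\frac{\delta\rho}{\rho}+\A V^r\Big),\label{dP}\\
\delta\Phi&=-4\pi\Gr\,\mathcal{H}_l(\delta\rho),\label{dPhi}
\end{align}
\end{subequations}
where
\[
\mathcal{H}_lf(r)=\frac{1}{2l+1}\int_0^R\frac{\min(r,s)^l}{\max(r,s)^{l+1}}f(s)s^2ds .
\]
The operator under study is $\Ll\V=(L^r,L^h)$, with
\begin{equation}\label{L}
L^r=\frac{(\delta P)'+g\,\delta\rho}{\rho}+(\delta\Phi)',\qquad
L^h=\frac1r\Big(\frac{\delta P}{\rho}+\delta\Phi\Big).
\end{equation}

We note two properties of $\mathcal{H}_l$. The quotient under the integral is at most $1/s$, so
\begin{equation}\label{Hbound}
\sup|\mathcal{H}_lf|\leq C\|rf\|.
\end{equation}
Next put
\[
\triangle_l=\frac{d^2}{dr^2}+\frac2r\frac{d}{dr}-\frac{l(l+1)}{r^2}.
\]
For $f\in C_0^{\infty}$, differentiation shows that $H=\mathcal{H}_lf$ solves $-\triangle_lH=f$ on $]0,\infty[$. It is a multiple of $r^l$ near $0$ and a multiple of $r^{-l-1}$ for $r\geq R$. These conditions determine $H$, since $r^l$ and $r^{-l-1}$ span the homogeneous solutions. In particular
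\begin{equation}\label{Hinv}
\mathcal{H}_l(\triangle_l\varphi)=-\varphi\qquad\mbox{for }\varphi\in C_0^{\infty}.
\end{equation}

\section{Self-adjoint realization of $\Ll$}

Let $\X$ and $\W$ be the Hilbert spaces of all $\V$ for which, respectively,
\begin{align*}
\|\V\|_{\X}^2&=\int_0^R\big(|V^r|^2+l(l+1)|V^h|^2\big)\rho r^2dr,\\
\|\V\|_{\W}^2&=\|\V\|_{\X}^2+\int_0^R\frac{\gamma P}{\rho^2}|\delta\rho|^2r^2dr
\end{align*}
are finite. Derivatives are taken in the sense of distributions on $]0,R[$. Let $\Wo$ be the closure of $C_0^{\infty}$ in $\W$. A cut-off argument, given in the Appendix, shows that $\Wo=\W$. Thus nothing changes if, as in \cite{Makino}, the test functions are not required to vanish near $r=0$.

For $\V\in\W$ put
\[
\chi=\frac{\delta P}{\rho}+\delta\Phi,\qquad b=\A\Big(\frac{\delta P}{\rho}-gV^r\Big).
\]
By \eqref{dP} and \eqref{gAN} we have $\rho'\delta P/\rho^2+g\,\delta\rho/\rho=b$. Therefore \eqref{L} becomes
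\begin{equation}\label{Lchi}
L^r=\chi'+b,\qquad L^h=\frac{\chi}{r}.
\end{equation}
For $\V_1,\V_2\in\W$ we define
\begin{subequations}
\begin{align}
Q(\V_1,\V_2)&=\int_0^R\big(\chi_1\,\delta\rho_2^*+\rho\,b_1V_2^{r*}\big)r^2dr\label{Qa}\\
&=\int_0^R\Big(\frac{\delta P_1\,\delta P_2^*}{\gamma P}+\N^2\rho V_1^rV_2^{r*}+\delta\Phi_1\,\delta\rho_2^*\Big)r^2dr.\label{Qb}
\end{align}
\end{subequations}
The two integrands are equal by \eqref{dP}. The second expression is the classical energy; see \cite{Chandra}, \cite{Lebovitz65}. If $\V_2\in C_0^{\infty}$, then \eqref{Lchi} and one integration by parts show that \eqref{Qa} equals $(\Ll\V_1|\V_2)_{\X}$, read as the action of a distribution on a test function.

\begin{Lemma}\label{Lem.Q}
The form $Q$ is Hermitian and bounded on $\W$, and
\begin{equation}\label{b}
\|\sqrt{\rho}\,b\|\leq C\|\V\|_{\W}.
\end{equation}
There is a constant $\kappa>0$ such that
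\begin{equation}\label{coer}
Q(\V,\V)+\kappa\|\V\|_{\X}^2\asymp\|\V\|_{\W}^2\qquad\mbox{for }\V\in\Wo.
\end{equation}
\end{Lemma}

Proof. The functions $r\,\delta P/\sqrt{\gamma P}$ and $r\sqrt{\gamma P}\,\delta\rho/\rho$ differ by $r\sqrt{\gamma P}\A V^r$, whose norm is at most $C\|\V\|_{\X}$. Hence
\begin{equation}\label{equiv}
\|\V\|_{\W}^2\asymp\|\V\|_{\X}^2+\int_0^R\frac{|\delta P|^2}{\gamma P}r^2dr.
\end{equation}
By \eqref{weights} we have $\sqrt{\rho}\,|b|\leq Cr(|\delta P|/\sqrt{P}+\sqrt{\rho}\,|V^r|)$, and \eqref{b} follows. The form \eqref{Qb} is bounded by \eqref{equiv}, \eqref{Hbound} and $\|r\,\delta\rho\|\leq C\|\V\|_{\W}$. It is Hermitian because $\mathcal{H}_l$ is symmetric with respect to $r^2dr$.

It suffices to prove \eqref{coer} for $\V\in C_0^{\infty}$. Put $H=\mathcal{H}_l(\delta\rho)$. Integration by parts gives
\begin{align*}
E&:=\int_0^{\infty}\big(r^2|H'|^2+l(l+1)|H|^2\big)dr=\int_0^RH\,\delta\rho^*r^2dr\\
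&=\int_0^R\Big(H'V^{r*}+l(l+1)\frac{H}{r}V^{h*}\Big)\rho r^2dr\leq C\sqrt{E}\,\|\V\|_{\X}.
\end{align*}
The third term of \eqref{Qb}, for $\V_1=\V_2=\V$, is $-4\pi\Gr E$. So the second and third terms are both at most $C\|\V\|_{\X}^2$ in modulus, and \eqref{equiv} yields \eqref{coer}. $\square$

\medskip
Thus $Q$, with domain $\Wo$, is a densely defined closed form in $\X$, bounded from below. The representation theorems \cite[Chapter VI, Theorems 2.1 and 2.23]{Kato} associate with it a self-adjoint operator, again denoted by $\Ll$, with the following properties. Its domain $\D$ consists of those $\V\in\Wo$ for which $Q(\V,\cdot)=(\vec f\,|\cdot)_{\X}$ with some $\vec f\in\X$, and then $\Ll\V=\vec f$. Moreover $(\Ll+\kappa)^{1/2}$ is a unitary map from $\Wo$, with the inner product $Q+\kappa(\cdot|\cdot)_{\X}$, onto $\X$.

This is the Friedrichs extension studied in \cite{Makino}. Testing with $C_0^{\infty}$ shows that it acts by \eqref{Lchi}. Its domain contains $C_0^{\infty}$, since \eqref{L} is a bounded function for $\V\in C_0^{\infty}$. We give $\D$ the graph norm $\|\cdot\|_{\D}$. By \eqref{coer},
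\begin{equation}\label{DW}
\|\V\|_{\W}\leq C\|\V\|_{\D}.
\end{equation}

\section{Discreteness of the nonzero spectrum and completeness of eigenfunctions}

Each term of \eqref{Qa} contains a factor whose derivative is under control. We put
\[
u=r^2\rho V^r,\qquad w=r\chi .
\]

\begin{Lemma}\label{Lem.P}
1) If $\V\in\W$, then $u$ is continuous on $[0,R]$, and
\[
\frac{|u|}{\sqrt{\rho}}\leq C\|\V\|_{\W}\quad\mbox{on }]0,R[,\qquad
\frac{u}{\sqrt{\rho}}\rightarrow0\quad\mbox{as }r\rightarrow R.
\]

2) If $\V\in\D$, then $w$ is continuous on $[0,R[$, and
\[
\frac{\rho|w|}{\sqrt{P}}\leq C\|\V\|_{\D}\quad\mbox{on }]0,R[.
\]
\end{Lemma}

Proof. 1) By \eqref{drho} we have $u'=l(l+1)r\rho V^h-r^2\delta\rho$. Since $P\leq C\rho$, this gives $\|\sqrt{P}u'/\rho\|\leq C\|\V\|_{\W}$. In particular $u'\in L^2$, so $u$ is continuous on $[0,R]$. The function $|u|^2/\rho$ is integrable near $R$ and $1/\rho$ is not, so $u(R)=0$. By the Cauchy-Schwarz inequality and \eqref{int},
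\[
|u(r)|^2\leq\int_r^R\frac{\rho^2}{P}ds\int_r^R\frac{P}{\rho^2}|u'|^2ds
\leq C\rho(r)\int_r^R\frac{P}{\rho^2}|u'|^2ds .
\]
This proves both assertions.

2) By \eqref{Lchi} we have $w'=r(L^r+L^h-b)$. With \eqref{b} and \eqref{DW} this gives $\|\sqrt{\rho}\,w'\|\leq C\|\V\|_{\D}$, so $w$ is continuous on $[0,R[$. The function $w/r=rL^h$ is square integrable near $0$, so $w(0)=0$. As before,
\[
|w(r)|^2\leq\int_0^r\frac{ds}{\rho}\int_0^r\rho|w'|^2ds\leq C\frac{P(r)}{\rho(r)^2}\|\V\|_{\D}^2.\qquad\square
\]

\begin{Proposition}\label{Prop.C}
If $\V_n\rightarrow0$ weakly in $\D$, then $(\Ll\V_n|\V_n)_{\X}\rightarrow0$.
\end{Proposition}

Proof. The sequence is bounded in $\D$, hence in $\W$. By \eqref{Qa} and \eqref{b},
\[
|(\Ll\V_n|\V_n)_{\X}|=\Big|\int_0^R(w_n\,r\,\delta\rho_n^*+b_nu_n^*)dr\Big|
\leq C\|\V_n\|_{\W}\Big(\Big\|\frac{\rho w_n}{\sqrt{P}}\Big\|+\Big\|\frac{u_n}{\sqrt{\rho}}\Big\|\Big).
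\]
By Lemma \ref{Lem.P} the functions $\rho w_n/\sqrt{P}$ and $u_n/\sqrt{\rho}$ are uniformly bounded. They tend to $0$ at each $r\in\,]0,R[$, because by the same lemma $\V\mapsto w(r)$ and $\V\mapsto u(r)$ are bounded linear functionals on $\D$. The bounded convergence theorem finishes the proof. $\square$

\medskip
The mechanism is that of the div-curl lemma of Murat and Tartar \cite{Murat}: by \eqref{Lchi} the force is a gradient up to a radial term, and it is paired with a field of controlled divergence. We now obtain

\begin{Theorem}\label{Th.D}
Let the equilibrium be admissible and $l\geq1$.

1) The nonzero spectrum of $\Ll$ in $\X$ consists of eigenvalues of finite multiplicity, which can accumulate only at $0$ and $+\infty$. The space $\X$ has an orthogonal basis of eigenfunctions.

2) The restriction of $\Ll$ to $\{\V\in\D\,|\,\Ll\V\in\W\}$ is self-adjoint in $\W$ for the inner product $Q+\kappa(\cdot|\cdot)_{\X}$. It has the same spectrum, and the same eigenfunctions form an orthogonal basis of $\W$.

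3) If $\lambda\neq0$ is not an eigenvalue, then for every $\vec f\in\X$ the equation $(\Ll-\lambda)\V=\vec f$ has a unique solution $\V\in\D$, and $\|\V\|_{\W}\leq C_{\lambda}\|\vec f\|_{\X}$.
\end{Theorem}

Proof. 1) Let $J$ be a compact interval with $0\notin J$. Suppose that the spectral subspace of $J$ contains an infinite orthonormal sequence $(\V_n)$. On this subspace the norms of $\X$ and $\D$ are equivalent, so $\V_n\rightarrow0$ weakly in $\D$. But $(\Ll\V_n|\V_n)_{\X}\in J$, which contradicts Proposition \ref{Prop.C}. Hence the subspace has finite dimension. As $\Ll$ is bounded from below, the first assertion follows. Countably many such $J$ cover $\mathbb{R}\setminus\{0\}$, and the spectral subspace of $\{0\}$ is the kernel. This gives the basis.

2) The unitary map $(\Ll+\kappa)^{1/2}$ from $\W=\Wo$ onto $\X$ carries the restriction to $\Ll$, and multiplies each eigenfunction by a positive constant.

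3) By 1), $\lambda$ lies in the resolvent set. Apply \eqref{DW}. $\square$

\begin{Remark}
The degree $l$ is fixed throughout. We assert nothing about the accumulation of eigenvalues of different degrees. For the operator before separation of variables, see \cite{Makino25}.
\end{Remark}

\section{Existence of g-modes and p-modes}

By Theorem \ref{Th.D} every nonzero point of the spectrum is an eigenvalue. It remains to locate some spectrum.

\subsection{g-modes}

Let $I\subset\,]0,R[$ be a compact interval of positive length on which $\N^2$, and hence $\A$, does not vanish. Inside $I$ we can prescribe $\delta\rho$ and $\delta P$ freely, since \eqref{dP} can be solved for $V^r$ and then \eqref{drho} for $V^h$. We choose them so that $\delta\Phi$ is explicit and the leading terms of $(\delta P)'+g\,\delta\rho$ cancel.

Given a smooth function $\varphi$ supported in $I$, define $\V\in C_0^{\infty}$ by
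\begin{equation}\label{trial}
V^r=-\frac{1}{\A}\Big(\frac{\triangle_l\varphi}{\rho}+\frac{g\varphi'}{\gamma P}\Big),\qquad
V^h=\frac{(r^2\rho V^r)'+r^2\triangle_l\varphi}{l(l+1)r\rho}
\end{equation}
on $I$ and by $\V=0$ elsewhere. Then \eqref{pert} and \eqref{Hinv} give
\begin{equation}\label{trialpert}
\delta\rho=\triangle_l\varphi,\qquad\delta P=-g\varphi',\qquad\delta\Phi=4\pi\Gr\varphi .
\end{equation}
When we insert this in \eqref{L}, the terms containing $\varphi''$ cancel. With the Poisson equation $g'+2g/r=4\pi\Gr\rho$ we find
\begin{equation}\label{trialL}
L^r=\frac{g}{\rho}\Big(\frac{4\varphi'}{r}-\frac{l(l+1)\varphi}{r^2}\Big),\qquad
L^h=\frac1r\Big(4\pi\Gr\varphi-\frac{g\varphi'}{\rho}\Big).
\end{equation}
Thus $\Ll\V$ involves only $\varphi$ and $\varphi'$, whereas the energy \eqref{Qb} involves $|\varphi''|^2$. This difference produces the g-modes.

\begin{Theorem}\label{Th.G}
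Let the equilibrium be admissible and $l\geq1$.

1) If $\N^2>0$ at some point of $]0,R[$, then $\Ll$ has a sequence of positive eigenvalues tending to $0$.

2) If $\N^2<0$ at some point of $]0,R[$, then $\Ll$ has a sequence of negative eigenvalues tending to $0$.
\end{Theorem}

Proof. Choose $I$ around the given point, and a smooth function $\zeta\not\equiv0$ supported in $I$. Let $\V_n$ be given by \eqref{trial} with
\[
\varphi_n(r)=n^{-2}\zeta(r)e^{inr}.
\]
Uniformly on $I$, as $n\rightarrow\infty$, we have $\varphi_n,\varphi_n'=O(1/n)$ and
\[
\triangle_l\varphi_n=-\zeta e^{inr}+O(1/n),\qquad
V_n^r=\frac{\zeta e^{inr}}{\A\rho}+O(1/n).
\]
By \eqref{trialpert}, $\delta P_n$ and $\delta\Phi_n$ tend uniformly to $0$ and $\delta\rho_n$ stays bounded. Hence \eqref{trialL} and \eqref{Qb} give
\begin{equation}\label{limits}
\|\Ll\V_n\|_{\X}\rightarrow0,\qquad
(\Ll\V_n|\V_n)_{\X}\rightarrow q:=\int_I\frac{\N^2|\zeta|^2}{\A^2\rho}r^2dr .
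\end{equation}

In case 1) we have $q>0$. Suppose that the spectrum misses an interval $]0,\varepsilon[$. Then $\varepsilon\lambda\leq\lambda^2$ at every point $\lambda$ of the spectrum, negative points included. By the spectral theorem,
\begin{equation}\label{gap}
\varepsilon(\Ll\V|\V)_{\X}\leq\|\Ll\V\|_{\X}^2\qquad\mbox{for all }\V\in\D,
\end{equation}
which contradicts \eqref{limits}. So every interval $]0,\varepsilon[$ contains a point of the spectrum, and this point is an eigenvalue by Theorem \ref{Th.D}.

In case 2) we have $q<0$, and the same reasoning applies to $-\Ll$. $\square$

\begin{Remark}
The hypothesis $\inf\N^2/r^2>0$ of \cite[Theorem 6]{Makino} implies that of part 1). If $\N^2$ changes sign, both sequences exist. Some hypothesis on $\N^2$ is needed, because for $\N^2\equiv0$ the nonzero eigenvalues do not accumulate at $0$; see \cite{JangM}.
\end{Remark}

{\bf Historical Remarks}

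\medskip
The splitting of the g-modes into a stable and an unstable family, when $\N^2$ changes sign, has long been expected in astrophysics; see Ledoux and Smeyers \cite{LedouxS}. Trial displacements adapted to a layer where $\N^2<0$ were used by Lebovitz \cite{Lebovitz66} to prove instability, and \cite{LinWZ} gives a version of his argument for closed forms. There the sign of the energy is all that matters. To find spectrum just above $0$ one must also make $\|\Ll\V\|_{\X}^2$ small compared with the energy. The cancellation in \eqref{trialL} which achieves this is the familiar approximate hydrostatic balance of gravity waves of short vertical wavelength. The test \eqref{gap} for a spectral gap is the one underlying the eigenvalue bounds of Temple and Kato \cite{Kato49}.

\subsection{p-modes}

No condition on $\N^2$ is needed here.

\begin{Theorem}\label{Th.P}
Let the equilibrium be admissible and $l\geq1$. Then $\Ll$ has a sequence of positive eigenvalues tending to $+\infty$.
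\end{Theorem}

Proof. Take $\V_n=(\zeta e^{inr},0)$ with $0\not\equiv\zeta\in C_0^{\infty}$. The norm $\|\V_n\|_{\X}$ does not depend on $n$, while $\delta\rho_n=-in\rho\zeta e^{inr}+O(1)$ gives $\|\V_n\|_{\W}\rightarrow\infty$. By \eqref{coer} the operator, and hence its spectrum, is unbounded from above. Apply Theorem \ref{Th.D}. $\square$

\section*{Appendix}

We check that $C_0^{\infty}$ is dense in $\W$. Of the results above we use only Lemma \ref{Lem.P}, 1), which was proved directly for all of $\W$. Let $\V\in\W$. Fix a smooth function $\eta$ with $\eta(t)=0$ for $t\leq1$ and $\eta(t)=1$ for $t\geq2$.

\medskip
{\bf 1).} Put $\theta_n(r)=\eta(n(R-r))$. The density perturbation of $\theta_n\V$ is $\theta_n\delta\rho-\theta_n'u/r^2$. Since $P/\rho\leq C(R-r)$, we have for large $n$
\[
\int_0^R\frac{P}{\rho^2}\frac{|\theta_n'u|^2}{r^2}dr
\leq Cn^2\int_{R-2/n}^R(R-r)\frac{|u|^2}{\rho}dr
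\leq C\sup_{R-2/n<r<R}\frac{|u|^2}{\rho}\rightarrow0 .
\]
Together with dominated convergence this gives $\theta_n\V\rightarrow\V$ in $\W$. So we may suppose that $\V$ vanishes near $R$.

\medskip
{\bf 2).} Put $\eta_n(r)=\eta(nr)$ and
\[
\V_n=\Big(\eta_nV^r,\ \eta_nV^h+\frac{r\eta_n'}{l(l+1)}V^r\Big).
\]
The density perturbation of $\V_n$ is exactly $\eta_n\delta\rho$. The functions $r\eta_n'$ are uniformly bounded and vanish for $r\geq2/n$, so $\V_n\rightarrow\V$ in $\W$ by dominated convergence. So we may suppose that $\V$ has compact support in $]0,R[$.

\medskip
{\bf 3).} The pair $(u,\delta\rho)$ determines $\V$ through
\[
V^r=\frac{u}{r^2\rho},\qquad V^h=\frac{u'+r^2\delta\rho}{l(l+1)r\rho}.
\]
For supports in a fixed compact subinterval of $]0,R[$, the norm $\|\V\|_{\W}$ is equivalent to $\|u\|+\|u'\|+\|\delta\rho\|$. Mollifying $u$ and $\delta\rho$ therefore gives elements of $C_0^{\infty}$ which converge to $\V$. $\square$

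\end{document}
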